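\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bf #1}\par\nopagebreak}
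\newcommand{\num}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\sc Proof}\ \ }
\newcommand{\eop}{\hfill\rule{5pt}{10pt}\par}

\begin{document}

\begin{center}
{\Large\bf Torsionfree syzygies and cotorsion pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Huang and Iyama attached two doubly indexed families of cotorsion pairs to an artin algebra satisfying the Auslander condition. We prove that the pairs with positive indices are all cotorsion pairs if and only if $n$-th syzygies are $n$-torsionfree for every $n$. Enlarging the class common to both families, we obtain cotorsion pairs over every artin algebra, and also an exact criterion for each single pair of indices. Algebras of finite global dimension show that this criterion fails for the original class.
\end{abstract}

Over a Gorenstein artin algebra, the modules of finite projective dimension form the right half of one cotorsion pair and the left half of another (see [AR1]). Huang and Iyama [HI] found truncated versions of these pairs, indexed by two integers, for algebras satisfying the Auslander condition. Their proof needs the categories of syzygies to be closed under extensions, on one side for the first family of pairs and on the other side for the second. By [AR3], this is the Auslander-type condition $G_m(1)$. The weaker condition $g_m(1)$ goes back to [AB], and is called $(d_m)$ in [AR2]. It is left-right symmetric [HN][Hu], and has recently been studied further by Otake [O]. Tang and Huang [TH] used a version of it for a semidualizing bimodule to construct other cotorsion pairs, under an additional bound on the projective dimension of the bimodule.

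The purpose of this paper is to determine what the pairs of [HI] require. Extension closedness of syzygies turns out to be needed only for the pairs with an index equal to zero. For the remaining ones, $g_m(1)$ is necessary and sufficient. In Section 3 we construct cotorsion pairs without any assumption on the algebra. In Section 4 we compare them with those of [HI]. In Section 5 we give two families of examples.

\medskip
Throughout, $\Lambda$ is an artin algebra, $\md\Lambda$ is the category of finitely generated left $\Lambda$-modules, and $\DD$ is the usual duality. We write $(\ )^*=\Hom_\Lambda(\ ,\Lambda)$ and denote the transpose by $\Tr$. Syzygies $\Omega^tC$ and cosyzygies $\Omega^{-t}C$ are taken in minimal resolutions. A superscript $op$ refers to $\Lambda^{op}$. Morphisms and Yoneda products are composed from right to left, and the signs relating Yoneda products to connecting maps are ignored.

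\sect{1 Main results}

\num{1.1} For subcategories $\cA$ and $\cB$ of $\md\Lambda$, let $\cA*\cB$ consist of the middle terms of the exact sequences $0\to A\to C\to B\to0$ with $A\in\cA$ and $B\in\cB$. Let $\add\cA$ be the closure of $\cA$ under finite direct sums and direct summands. For $i,j\ge0$, the categories of [HI] are
\begin{align*}
\cW_i&=\{C\mid \Ext^t_\Lambda(C,\Lambda)=0\text{ for }1\le t\le i\},&
\cF_j&=\{C\mid \Tr C\in\cW_j^{op}\},\\
\cP_i&=\{C\mid\pd C<i\},&\cI_j&=\{C\mid \id C<j\},\\
\cX_{i,j}&=\cW_i\cap\cF_j,&\cY_{i,j}&=\add(\cP_i*\cI_j).
\end{align*}
The modules in $\cF_j$ are called {\it $j$-torsionfree}.

Put $\cA^\perp=\{C\mid\Ext^1_\Lambda(\cA,C)=0\}$ and ${}^\perp\cA=\{C\mid\Ext^1_\Lambda(C,\cA)=0\}$. Then $(\cA,\cB)$ is a {\it cotorsion pair} [S] if $\cA={}^\perp\cB$ and $\cB=\cA^\perp$. A cotorsion pair is {\it functorially finite} if every module $C$ admits an exact sequence $0\to C\to B\to A\to0$ with $B\in\cB$ and $A\in\cA$. It is equivalent to ask for exact sequences $0\to B\to A\to C\to0$, or for contravariant finiteness of $\cA$, or for covariant finiteness of $\cB$ [HI; 2.3].

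\num{1.2} Let $0\le m\le\infty$. The algebra $\Lambda$ is {\it $G_m(1)$} if the $t$-th term of the minimal injective resolution of the right module $\Lambda$ has projective dimension at most $t+1$ for $0\le t<m$. It is {\it $g_m(1)$} if
\[\Ext^s_{\Lambda^{op}}(\Ext^{t+1}_\Lambda(C,\Lambda),\Lambda)=0\qquad(C\in\md\Lambda,\ 0\le s<t\le m).\]
The Auslander condition implies $G_\infty(1)$ and $G_\infty(1)^{op}$. Each of $G_m(1)$ and $G_m(1)^{op}$ implies $g_m(1)$.

The strongest form of the theorem of Huang and Iyama is the following [HI; 4.8]. If $\Lambda$ is $G_m(1)$, then $(\cX_{i,j-1},\cY_{i,j})$ is a functorially finite cotorsion pair for $i\ge0$, $1\le j\le m+1$ and $i+j\le m+2$. The pairs $(\cY_{i,j},\DD\cX^{op}_{j,i-1})$ are obtained dually from $G_m(1)^{op}$.

\num{1.3} Our first result gives the exact hypothesis for positive indices. It is proved in 4.6.

\num{Theorem}{\it For $0\le m\le\infty$, the following conditions are equivalent.

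{\rm(1)} $\Lambda$ is $g_m(1)$.

{\rm(2)} $(\cX_{i,j-1},\cY_{i,j})$ is a cotorsion pair for all $i,j\ge1$ with $i+j\le m+2$.

{\rm(3)} $(\cY_{i,j},\DD\cX^{op}_{j,i-1})$ is a cotorsion pair for all $i,j\ge1$ with $i+j\le m+2$.

\noindent When they hold, all these cotorsion pairs are functorially finite.}

\medskip
For $j=1$, the implication (1)$\Rightarrow$(2) is essentially the approximation theorem of Auslander and Bridger (see 2.3 and [HI; 4.3]), and (1)$\Rightarrow$(3) for $i=1$ is its dual. Adding the pairs with $i=0$ to (2) gives a characterization of $G_m(1)$ instead (4.7). There are $g_\infty(1)$ algebras of any global dimension $d\ge2$ which are neither $G_1(1)$ nor $G_1(1)^{op}$ (5.1).

\num{1.4} We also treat one pair of indices at a time. We say that $\Lambda$ satisfies $T_n$ if
\[\Omega^nC\in\cF_n\quad\text{for all }C\in\md\Lambda.\]
The condition $T_1$ always holds, and $g_m(1)$ is equivalent to $T_n$ for all $n\le m+1$ [AB; 2.26][HI; 4.3].

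For $i,j\ge1$, put $\cZ_{i,j}=\cX_{i,j-1}^\perp$. Let $\cN_{i,j}$ consist of the modules $Y$ such that the Yoneda product
\[\Ext^i_\Lambda(Y,B)\times\Ext^j_\Lambda(A,Y)\to\Ext^{i+j}_\Lambda(A,B)\]
vanishes for all $A,B\in\md\Lambda$. We show in 3.4 that $\cN_{i,j}$ is what the definition of $\cY_{i,j}$ gives when it is read in the derived category.

\num{Theorem}{\it Let $i,j\ge1$ and $n=i+j-1$.

{\rm(1)} Over every artin algebra, $(\cX_{i,j-1},\cZ_{i,j})$ and $(\cZ_{i,j},\DD\cX^{op}_{j,i-1})$ are cotorsion pairs, and $\cY_{i,j}\subseteq\cN_{i,j}\subseteq\cZ_{i,j}$.

{\rm(2)} $\cN_{i,j}=\cZ_{i,j}$ if and only if $\Lambda$ satisfies $T_n$. In this case both cotorsion pairs are functorially finite.

{\rm(3)} If $\Lambda$ satisfies $T_n$ and at least one of $T_i$ and $T_j$, then $\cY_{i,j}=\cZ_{i,j}$.

{\rm(4)} For any $i,j\ge2$, there is a finite dimensional algebra satisfying $T_n$ with $\cY_{i,j}\ne\cZ_{i,j}$.}

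\medskip
Part (1) is proved in 3.2 and 3.3, part (2) in 4.2 and 4.4, part (3) in 4.5, and part (4) in 5.2.

Thus $(\cX_{i,j-1},\cN_{i,j})$ is a cotorsion pair exactly when $T_n$ holds. If either of the original pairs $(\cX_{i,j-1},\cY_{i,j})$ and $(\cY_{i,j},\DD\cX^{op}_{j,i-1})$ is a cotorsion pair, then so is the other, both are functorially finite, and $T_n$ holds. Conversely, $T_n$ suffices for the original pairs over all artin algebras if and only if $\min(i,j)=1$.

\sect{2 Preliminaries}

\num{2.1} We use the following facts about stable categories modulo projectives [Iy; 1.1.1] (see also [HI; 2.4(1)]). For $a,b\ge0$, the functor $\Omega$ gives an equivalence $\underline{\cX}_{a+1,b}\to\underline{\cX}_{a,b+1}$, and $\Tr$ gives a duality $\underline{\cX}_{a,b}\to\underline{\cX}^{op}_{b,a}$. Since $\cW_n=\cX_{n,0}$ and $\cF_n=\cX_{0,n}$, there are two consequences.

(1) Up to projective summands, $\cX_{i,j-1}$ consists of the modules $\Omega^{j-1}W$ with $W\in\cW_{i+j-1}$.

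(2) $W\mapsto W^\dagger:=\Tr\Omega^nW$ is a duality $\underline{\cW}_n\to\underline{\cW}_n^{op}$.

\num{2.2} Let $\delta^t_Y\in\Ext^t_\Lambda(Y,\Omega^tY)$ be the class given by the minimal projective resolution of $Y$, with $\delta^0_Y=1_Y$. Let $s\ge1$ and $t\ge0$. Dimension shifting gives the following.

(1) The map $\Ext^s_\Lambda(\Omega^tY,B)\to\Ext^{s+t}_\Lambda(Y,B)$, $\beta\mapsto\beta\delta^t_Y$, is bijective.

(2) For $W\in\cW_n$, the map $\Ext^s_\Lambda(W,Y)\to\Ext^{s+t}_\Lambda(W,\Omega^tY)$, $\alpha\mapsto\delta_Y^t\alpha$, is injective if $s+t\le n+1$, and bijective if $s+t\le n$.

\num{2.3 Lemma}[AB; 2.21] {\it If $n\ge1$ and $\Omega^nC\in\cF_n$, then there is an exact sequence $0\to P\to W\to C\to0$ with $W\in\cW_n$ and $P\in\cP_n$.}

\pf We recall the argument. As $\Omega^nC\in\cF_n$, dualizing a projective resolution of $(\Omega^nC)^*$ gives an exact sequence $0\to\Omega^nC\to Q_{n-1}\to\cdots\to Q_0\to W'\to0$ with projective $Q_t$ which stays exact under $(\ )^*$. Hence $W'\in\cW_n$, and the identity of $\Omega^nC$ extends to a chain map from this sequence to the truncated projective resolution $0\to\Omega^nC\to P_{n-1}\to\cdots\to P_0\to C\to0$. The mapping cone yields an exact sequence
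\[0\to Q_{n-1}\to Q_{n-2}\oplus P_{n-1}\to\cdots\to Q_0\oplus P_1\to W'\oplus P_0\to C\to0.\]
Take $W=W'\oplus P_0$.\eop

\num{2.4 Lemma}{\it For $W\in\cW_n$, $Y\in\md\Lambda$ and $1\le t\le n$, we have
\[\Ext^t_\Lambda(W,Y)\simeq\Tor^\Lambda_{n+1-t}(W^\dagger,Y).\]}

\pf Let $P_\bullet$ be the minimal projective resolution of $W$. Since $W\in\cW_n$, the sequence $P_0^*\to P_1^*\to\cdots\to P_{n+1}^*\to W^\dagger\to0$ is exact. Now use $P_t^*\otimes_\Lambda Y\simeq\Hom_\Lambda(P_t,Y)$.\eop

\sect{3 Cotorsion pairs over arbitrary artin algebras}

\medskip
In this section and the next, we fix $i,j\ge1$ and put $n=i+j-1$. We begin with a symmetry of the three classes.

\num{3.1 Lemma}{\it {\rm(1)} $\cZ_{i,j}=\{Y\mid\Ext^j_\Lambda(\cW_n,Y)=0\}$.

{\rm(2)} $\DD\cY_{i,j}=\cY^{op}_{j,i}$, $\DD\cN_{i,j}=\cN^{op}_{j,i}$ and $\DD\cZ_{i,j}=\cZ^{op}_{j,i}$.}

\pf Part (1) follows from 2.1(1). The first two equalities in (2) are clear from the definitions. For $W\in\cW_n$, 2.4 gives
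\[\Ext^j_\Lambda(W,Y)\simeq\Tor_i^\Lambda(W^\dagger,Y)\simeq\DD\Ext^i_{\Lambda^{op}}(W^\dagger,\DD Y).\]
The third equality follows from this, (1) and 2.1(2).\eop

\num{3.2 Theorem}{\it $(\cX_{i,j-1},\cZ_{i,j})$ and $(\cZ_{i,j},\DD\cX^{op}_{j,i-1})$ are cotorsion pairs.}

\pf Let $X\in\cW_1$, and apply 2.4 to $X^\dagger=\Tr\Omega X$. The exact sequence in its proof shows that $\Tr X$ is a first syzygy of $X^\dagger$. So for $t\ge1$ we have
\[\Ext^1_\Lambda(X,\Omega^t\DD\Lambda)\simeq\Tor_{t+1}^\Lambda(X^\dagger,\DD\Lambda)\simeq\Tor_t^\Lambda(\Tr X,\DD\Lambda)\simeq\DD\Ext^t_{\Lambda^{op}}(\Tr X,\Lambda).\]
Also $\cW_i={}^\perp\{\Omega^{-s}\Lambda\mid0\le s<i\}$ is contained in $\cW_1$, because $i\ge1$. Therefore
\[\cX_{i,j-1}={}^\perp\{\Omega^{-s}\Lambda,\ \Omega^t\DD\Lambda\mid 0\le s<i,\ 1\le t<j\}.\]
Every category of the form ${}^\perp\cA$ equals ${}^\perp(({}^\perp\cA)^\perp)$, so the first pair is a cotorsion pair. By 3.1(2), the second is the $\DD$-dual of the cotorsion pair $(\cX^{op}_{j,i-1},\cZ^{op}_{j,i})$.\eop

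\num{3.3 Lemma}{\it $\cY_{i,j}\subseteq\cN_{i,j}\subseteq\cZ_{i,j}$.}

\pf Consider an exact sequence $0\to P\xrightarrow{f}Y\to I\to0$ with $P\in\cP_i$ and $I\in\cI_j$. Let $\alpha\in\Ext^j_\Lambda(A,Y)$ and $\beta\in\Ext^i_\Lambda(Y,B)$. Since $\Ext^j_\Lambda(A,I)=0$, we can write $\alpha=f\alpha'$. Since $\beta f\in\Ext^i_\Lambda(P,B)=0$, we get $\beta\alpha=0$. As $\cN_{i,j}$ is closed under finite sums and summands, the first inclusion follows.

Let $Y\in\cN_{i,j}$, $W\in\cW_n$ and $\alpha\in\Ext^j_\Lambda(W,Y)$. Then $\delta^i_Y\alpha=0$, so $\alpha=0$ by 2.2(2). Hence $Y\in\cZ_{i,j}$ by 3.1(1).\eop

\num{3.4} The next statement explains the definition of $\cN_{i,j}$ and is not needed later. It is an instance of the ghost lemma (cf.\ [R; 4.11]) and its standard converse.

\num{Proposition}{\it A module $Y$ lies in $\cN_{i,j}$ if and only if it is a direct summand of the term $E$ of a triangle $P\to E\to I\to P[1]$ in $D^b(\md\Lambda)$, where $P$ is a complex of projectives in degrees $1-i,\dots,0$ and $I$ is a complex of injectives in degrees $0,\dots,j-1$.}

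\pf For such complexes and any modules $A,B$, we have $\Hom(A,I[j])=0=\Hom(P,B[i])$. So the argument of 3.3 proves sufficiency.

Conversely, let $Y\in\cN_{i,j}$. Truncating its resolutions gives triangles
\[P\xrightarrow{f}Y\xrightarrow{\beta}(\Omega^iY)[i]\xrightarrow{\gamma}P[1],\qquad(\Omega^{-j}Y)[-j]\xrightarrow{\alpha}Y\xrightarrow{g}I\to(\Omega^{-j}Y)[1-j]\]
with $P$ and $I$ as required. As $\beta\alpha=0$, we have $\beta=hg$ for some $h$. Form a triangle $P\xrightarrow{\iota}E\xrightarrow{\pi}I\xrightarrow{\gamma h}P[1]$, and choose $u:E\to Y$ with $u\iota=f$ and $\beta u=h\pi$. Since $\gamma hg=0$, there is $s:Y\to E$ with $\pi s=g$. Then $\beta(us-1_Y)=0$, so $us-1_Y=fv$ for some $v$. Thus $u(s-\iota v)=1_Y$.\eop

\sect{4 The condition $T_n$}

\medskip
We now decide when the inclusions in 3.3 are equalities. The necessity of $T_n$ will come from the following lemma.

\num{4.1 Lemma}{\it $\Ext^1_\Lambda(\Tr\Omega^nM,Y)=0$ for all $M\in\md\Lambda^{op}$ and $Y\in\cN_{n,1}$.}

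\pf Let $R_\bullet$ be the minimal projective resolution of $M$. Define a complex $Q$ of projective $\Lambda$-modules by $Q_t=R_{n+1-t}^*$ for $0\le t\le n+1$. Then $U:=\Tr\Omega^nM$ is the cokernel of $Q_1\to Q_0$. Put $H^t(C)=H^t\Hom_\Lambda(Q,C)$.

There is a chain map from $Q$ to a projective resolution of $U$ which is the identity in degrees $0$ and $1$. It induces natural maps $\phi^t:\Ext^t_\Lambda(U,C)\to H^t(C)$ that commute with connecting maps. The map $\phi^1$ is injective, since it is an inclusion between subgroups of $\Cok(\Hom_\Lambda(Q_0,C)\to\Hom_\Lambda(Q_1,C))$.

For $1\le t\le n$ we have $H^t(\Lambda)=H_{n+1-t}(R_\bullet)=0$. Hence the connecting maps
\[H^1(Y)\to H^2(\Omega Y)\to\cdots\to H^{n+1}(\Omega^nY)\]
are injective. For $\alpha\in\Ext^1_\Lambda(U,Y)$, their composite sends $\phi^1(\alpha)$ to $\phi^{n+1}(\delta^n_Y\alpha)$. This is zero because $Y\in\cN_{n,1}$. Thus $\alpha=0$.\eop

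\num{4.2 Theorem}{\it The following conditions are equivalent.

{\rm(1)} $\Lambda$ satisfies $T_n$.\qquad{\rm(2)} $\cN_{i,j}=\cZ_{i,j}$.\qquad{\rm(3)} $\Lambda^{op}$ satisfies $T_n$.}

\pf (1)$\Rightarrow$(2) Let $Y\in\cZ_{i,j}$, $\alpha\in\Ext^j_\Lambda(A,Y)$ and $\beta\in\Ext^i_\Lambda(Y,B)$. By 2.3 there is an exact sequence $\epsilon:0\to P\to W\to A\to0$ with $W\in\cW_n$ and $P\in\cP_n$. By 3.1(1) we have $\Ext^j_\Lambda(W,Y)=0$, so $\alpha=\alpha'\epsilon$ with $\alpha'\in\Ext^{j-1}_\Lambda(P,Y)$. Now $\beta\alpha'\in\Ext^n_\Lambda(P,B)=0$, and hence $\beta\alpha=0$.

(2)$\Rightarrow$(3) Let $0\le s<n$ and $Y=\Omega^{-s}\Lambda$. For $W\in\cW_n$, 2.2(2) gives
\[\Ext^j_\Lambda(W,\Omega^{j-1}Y)\simeq\Ext^1_\Lambda(W,Y)\simeq\Ext^{s+1}_\Lambda(W,\Lambda)=0.\]
So $\Omega^{j-1}Y\in\cZ_{i,j}=\cN_{i,j}$. By 2.2(1), any $\beta\in\Ext^n_\Lambda(Y,B)$ has the form $\beta'\delta_Y^{j-1}$ with $\beta'\in\Ext^i_\Lambda(\Omega^{j-1}Y,B)$. For $\alpha\in\Ext^1_\Lambda(A,Y)$ we then have $\beta\alpha=\beta'(\delta_Y^{j-1}\alpha)=0$. Thus $Y\in\cN_{n,1}$.

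By 4.1, $\Ext^{s+1}_\Lambda(\Tr\Omega^nM,\Lambda)=0$ for all $M\in\md\Lambda^{op}$ and $0\le s<n$. This says that $\Omega^nM\in\cF_n^{op}$.

(3)$\Rightarrow$(1) Apply (1)$\Rightarrow$(3) to $\Lambda^{op}$.\eop

\medskip
The equivalence of (1) and (3) can also be read off from the duality theory of [AB], as developed in [O; Section 2].

\num{4.3} The proof of [HI; 4.8] starts from approximations by syzygies with kernels in $\cI_j$, and this is where $G_m(1)$ is needed. We replace them by the following sequences, which exist over every artin algebra.

\num{Lemma}{\it Let $C\in\md\Lambda$ and $A=\Omega^{-j}C$. There is an exact sequence
\[0\to C\to V\to\Omega^{j-1}A\to0\]
with $V\in\cZ_{1,j}$. If $j=1$, then $V$ can be taken injective.}

\pf Let $\xi\in\Ext^j_\Lambda(A,C)$ be the class given by the minimal injective resolution of $C$. By 2.2(1), write $\xi=\eta\delta_A^{j-1}$ with $\eta\in\Ext^1_\Lambda(\Omega^{j-1}A,C)$, and take a sequence representing $\eta$. For $j=1$ this is the injective envelope of $C$.

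Let $W\in\cW_j$. For $t=0,1$, consider the maps
\[\Ext^t_\Lambda(W,A)\xrightarrow{d_t}\Ext^{t+j-1}_\Lambda(W,\Omega^{j-1}A)\xrightarrow{e_t}\Ext^{t+j}_\Lambda(W,C)\]
given by multiplication with $\delta_A^{j-1}$ and $\eta$. The composite $e_td_t$ is multiplication with $\xi$, so it is surjective for $t=0$ and bijective for $t=1$. Moreover $d_1$ is bijective by 2.2(2). Hence $e_0$ is surjective and $e_1$ is injective. These are connecting maps of the sequence $\eta$, and its long exact sequence gives $\Ext^j_\Lambda(W,V)=0$. So $V\in\cZ_{1,j}$ by 3.1(1).\eop

\num{4.4 Proposition}{\it Assume that $\Lambda$ satisfies $T_n$. Then both cotorsion pairs in {\rm 3.2} are functorially finite, and
\[\cZ_{i,j}=\add(\cP_i*\cZ_{1,j}),\qquad\cZ_{n,1}=\cY_{n,1},\qquad\cZ_{1,n}=\cY_{1,n}.\]}

\pf Let $C\in\md\Lambda$, and take $A$ and $V$ as in 4.3. By 2.3 there is an exact sequence $0\to P\to W\to A\to0$ with $W\in\cW_n$ and $P\in\cP_n$. As in [HI; 4.8], we pass to $(j-1)$-th syzygies and form a pull-back. The horseshoe lemma gives an exact sequence
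\[0\to P'\to X\to\Omega^{j-1}A\to0\]
with $P'=\Omega^{j-1}P\in\cP_i$, and $X\in\cX_{i,j-1}$ by 2.1(1). The pull-back $E$ of $V\to\Omega^{j-1}A\leftarrow X$ fits into exact sequences
\[0\to C\to E\to X\to0,\qquad0\to P'\to E\to V\to0.\]

We have $\cP_i\subseteq\cZ_{i,j}$ by 3.3, and $\cZ_{1,j}\subseteq\cZ_{i,j}$ because $\cX_{i,j-1}\subseteq\cX_{1,j-1}$. Since $\cZ_{i,j}$ is closed under extensions and summands, it contains $\add(\cP_i*\cZ_{1,j})$. In particular $E\in\cZ_{i,j}$, and the first sequence shows that $(\cX_{i,j-1},\cZ_{i,j})$ is functorially finite. If $C\in\cZ_{i,j}$, then that sequence splits, so $C$ is a summand of $E$. This proves the first equality.

For the indices $(n,1)$, the module $V$ is injective, so the same argument gives $\cZ_{n,1}=\cY_{n,1}$. By 4.2, all of this applies to $\Lambda^{op}$ as well. The remaining assertions follow by 3.1(2).\eop

\num{4.5 Theorem}{\it The following conditions are equivalent.

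{\rm(1)} $(\cX_{i,j-1},\cY_{i,j})$ is a cotorsion pair.

{\rm(2)} $(\cY_{i,j},\DD\cX^{op}_{j,i-1})$ is a cotorsion pair.

{\rm(3)} $\cY_{i,j}=\cZ_{i,j}$.

{\rm(4)} $\Lambda$ satisfies $T_n$, and $\cZ_{1,j}\subseteq\cY_{i,j}$.

\noindent They imply that both pairs are functorially finite. They hold whenever $\Lambda$ satisfies $T_n$ and one of $T_i$ and $T_j$.}

\pf By 3.2, each of (1) and (2) is equivalent to (3).

(3)$\Rightarrow$(4) By 3.3 we have $\cN_{i,j}=\cZ_{i,j}$, so $T_n$ holds by 4.2. Also $\cZ_{1,j}\subseteq\cZ_{i,j}=\cY_{i,j}$. Functorial finiteness now follows from 4.4.

(4)$\Rightarrow$(3) By 4.4 it suffices to show $\cP_i*\cY_{i,j}\subseteq\cY_{i,j}$. Let $0\to P\to E\to V\to0$ be exact, with $P\in\cP_i$ and $V\oplus V'\in\cP_i*\cI_j$ for some $V'$. Then
\[E\oplus V'\in\cP_i*(\cP_i*\cI_j)=(\cP_i*\cP_i)*\cI_j=\cP_i*\cI_j.\]

Finally, assume $T_n$. If $T_j$ holds, then 4.4 with $j$ in place of $n$ gives $\cZ_{1,j}=\cY_{1,j}\subseteq\cY_{i,j}$, which is (4). If $T_i$ holds, then $\Lambda^{op}$ satisfies $T_n$ and $T_i$ by 4.2. The previous case gives $\cY^{op}_{j,i}=\cZ^{op}_{j,i}$, and (3) follows by 3.1(2).\eop

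\num{4.6 Proof of 1.3} Conditions (2) and (3) are equivalent by 4.5, and they imply functorial finiteness. If $\Lambda$ is $g_m(1)$ and $i+j\le m+2$, then $T_{i+j-1}$ and $T_j$ hold, so 4.5 gives (2). Conversely, (2) and 4.5 give $T_t$ for $1\le t\le m+1$, which is $g_m(1)$.\eop

\num{4.7} The pairs with $i=0$ are $(\cX_{0,j-1},\cY_{0,j})=(\cF_{j-1},\cI_j)$. For these the hypothesis of [HI] cannot be weakened, as one sees directly from [AR3].

\num{Proposition}{\it $\Lambda$ is $G_m(1)$ if and only if $(\cF_t,\cI_{t+1})$ is a cotorsion pair for $0\le t\le m$.}

\pf If $\Lambda$ is $G_m(1)$, apply [HI; 4.8]. Conversely, let $\Omega^t(\md\Lambda)$ be the category of $t$-th syzygies in arbitrary projective resolutions. We always have $\cF_t\subseteq\Omega^t(\md\Lambda)\subseteq{}^\perp\cI_{t+1}$. If the outer terms agree, then $\Omega^t(\md\Lambda)$ is closed under extensions. This property for all $1\le t\le m$ is equivalent to $G_m(1)$ [AR3][HI; 4.4].\eop

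\sect{5 Examples}

\medskip
Let $K$ be an infinite field. We identify left modules with representations of bound quivers, and in this section we write paths in the order in which they are traversed. The projective module $P_v$ is spanned by the paths starting at $v$, and $S_v$ is its top. An arrow $x:v\to w$ induces a map $P_w\to P_v$, $p\mapsto xp$.

\num{5.1 Example} Let $d\ge2$, and let $\Lambda$ be the algebra with radical square zero and quiver
\[0\rightrightarrows1\to2\to\cdots\to d-1\rightrightarrows d.\]
It has global dimension $d$, and $\Lambda\simeq\Lambda^{op}$.

For $t\ge1$, every $\Omega^tC$ is a direct sum of modules $S_v$ with $v\ge t$. The module $S_d$ is projective, and $S_1\in\cF_1$. For $2\le v<d$, we have $S_v=\Omega S_{v-1}$, and every map $S_v\to\Lambda$ extends to $P_{v-1}$. So $S_{v-1}\in\cW_1$, and 2.1 gives $S_v\in\cF_v$ by induction. Hence $\Lambda$ satisfies every $T_t$, that is, it is $g_\infty(1)$.

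On the other hand, $S_1$ is a submodule of $\Lambda$. Its injective envelope has first syzygy $S_1^{\oplus3}$, and thus projective dimension $d$. So $\Lambda$ is neither $G_1(1)$ nor $G_1(1)^{op}$.

Among the pairs with positive indices, [HI; 4.8] covers only $i=j=1$ for this algebra, whereas 1.3 covers all of them. If $i+j\le d$, then $S_{i+j-1}$ is a non-projective module in $\cF_{i+j-1}$. By 2.1, the category $\cX_{i,j-1}$ then contains non-projective modules, so the pair is not trivial.

\num{5.2} The additional condition $T_i$ or $T_j$ in 4.5 cannot be dropped for any $i,j\ge2$. The obstruction is a family of complexes of the kind used for rank varieties over exterior algebras [AAH].

\num{Theorem}{\it Let $i,j\ge2$. There is a finite dimensional $K$-algebra $\Lambda$ of global dimension at most $i+j-1$ with $\cY_{i,j}\ne\md\Lambda$. It satisfies $T_{i+j-1}$ and $\cN_{i,j}=\cZ_{i,j}=\md\Lambda$, but neither $(\cX_{i,j-1},\cY_{i,j})$ nor $(\cY_{i,j},\DD\cX^{op}_{j,i-1})$ is a cotorsion pair.}

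\pf Let $\Lambda=\Lambda(i,j)$ be given by the quiver
\[(2-j)\to\cdots\to0\xrightarrow{z_0}1\overset{a_0,\,a_1}{\rightrightarrows}2\overset{b_0,\,b_1}{\rightrightarrows}3\xrightarrow{z_3}4\to\cdots\to(i+2),\]
where the single arrows are $z_v:v\to v+1$. The relations are $z_vz_{v+1}=0$ whenever both arrows exist, together with
\[z_0a_0=0,\qquad b_1z_3=0,\qquad a_0b_0=a_1b_1=a_0b_1+a_1b_0=0.\]
All paths of length three vanish. The modules $P_0$, $P_1$ and $P_2$ have bases
\[\{e_0,z_0,z_0a_1\},\qquad\{e_1,a_0,a_1,a_0b_1\},\qquad\{e_2,b_0,b_1,b_0z_3\}.\]
The module $P_{i+2}$ is simple, and every other $P_v$ has basis $\{e_v,z_v\}$. From these bases we see that
\begin{equation}\label{left}
0\to P_3\xrightarrow{b_0}P_2\xrightarrow{a_0}P_1\xrightarrow{z_0}P_0\to\cdots\to P_{2-j}\to S_{2-j}\to0
\end{equation}
is exact. There is an isomorphism $\Lambda(i,j)^{op}\simeq\Lambda(j,i)$ given by $v\mapsto4-v$, $a_0\leftrightarrow b_1$ and $a_1\leftrightarrow b_0$. So we also have an exact sequence of right modules
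\begin{equation}\label{right}
0\to P_1^*\xrightarrow{a_1}P_2^*\xrightarrow{b_1}P_3^*\xrightarrow{z_3}P_4^*\to\cdots\to P_{i+2}^*\to\DD S_{i+2}\to0.
\end{equation}

We first bound the global dimension. By \eqref{left}, $\pd S_v=3-v\le j+1$ for $v\le0$. For $v\ge3$ we have $\pd S_v=i+2-v$. Since $\rad P_2\simeq P_3\oplus S_3$, we get $\pd S_2=i$. The submodule $a_0P_2$ of $\rad P_1$ has projective dimension one by \eqref{left}, and the quotient is $S_2$. Hence $\pd S_1\le i+1$. The global dimension is therefore at most $\max(i,j)+1\le i+j-1$. It follows that $T_{i+j-1}$ holds and that $\cN_{i,j}=\cZ_{i,j}=\md\Lambda$.

It remains to show that $S_2\notin\cY_{i,j}$. For $\lambda\in K$, put
\[a(\lambda)=(1-\lambda)a_0+\lambda a_1,\qquad b(\lambda)=(1-\lambda)b_0+\lambda b_1.\]
The relations give $a(\lambda)b(\lambda)=0$. For a representation $Y$, let $h_\lambda(Y)$ be the homology at the middle term of
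\[Y_1\xrightarrow{a(\lambda)}Y_2\xrightarrow{b(\lambda)}Y_3.\]
Each $h_\lambda$ is an additive half exact functor, and
\[\dim h_\lambda(Y)=\dim Y_2-\rank a(\lambda)-\rank b(\lambda).\]
Both ranks take their maximal value for all but finitely many $\lambda$. So if $h_\lambda(Y)=0$ for one $\lambda$, then $h_\lambda(Y)=0$ for all but finitely many $\lambda$.

The resolutions \eqref{left} and \eqref{right} show that
\[h_0(Y)\simeq\Ext^j_\Lambda(S_{2-j},Y),\qquad h_1(Y)\simeq\Tor_i^\Lambda(\DD S_{i+2},Y).\]
Thus $h_0$ vanishes on $\cI_j$, and $h_1$ vanishes on $\cP_i$. Given an exact sequence $0\to P\to E\to I\to0$ with $P\in\cP_i$ and $I\in\cI_j$, we can therefore choose $\lambda$ with $h_\lambda(P)=0=h_\lambda(I)$. Then $h_\lambda(E)=0$. But $h_\lambda(S_2)=K$ for every $\lambda$, so $S_2$ is not a summand of $E$. The last assertion of the theorem follows from 4.5.\eop

\num{5.3 Question} When $T_{i+j-1}$ holds but $T_i$ and $T_j$ both fail, our only criterion for the original pairs is the inclusion in 4.5(4). The failure in 5.2 is caused by an infinite family of complexes. Is $T_{i+j-1}$ alone sufficient when $\Lambda$ is representation-finite?

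\sect{References}

\medskip
{\small\parindent0pt\parskip3pt

[AAH] A. Aramova, L. L. Avramov, J. Herzog: Resolutions of monomial ideals and cohomology over exterior algebras. Trans. Amer. Math. Soc. 352 (2000), 579--594.

[AB] M. Auslander, M. Bridger: Stable module theory. Mem. Amer. Math. Soc. 94 (1969).

[AR1] M. Auslander, I. Reiten: Applications of contravariantly finite subcategories. Adv. Math. 86 (1991), 111--152.

[AR2] M. Auslander, I. Reiten: $k$-Gorenstein algebras and syzygy modules. J. Pure Appl. Algebra 92 (1994), 1--27.

[AR3] M. Auslander, I. Reiten: Syzygy modules for Noetherian rings. J. Algebra 183 (1996), 167--185.

[HN] M. Hoshino, K. Nishida: A generalization of the Auslander formula. Fields Inst. Commun. 45, Amer. Math. Soc., 2005, 175--186.

[Hu] Z. Huang: On the grade of modules over noetherian rings. Comm. Algebra 36 (2008).

[HI] Z. Huang, O. Iyama: Auslander-type conditions and cotorsion pairs. J. Algebra 318 (2007); arXiv:math/0702492.

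[Iy] O. Iyama: Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories. Adv. Math. 210 (2007), 22--50.

[O] Y. Otake: Auslander-type grade conditions and subcategories related to syzygy modules. arXiv:2611.00913.

[R] R. Rouquier: Dimensions of triangulated categories. J. K-Theory 1 (2008), 193--256.

[S] L. Salce: Cotorsion theories for abelian groups. Symposia Mathematica XXIII, Academic Press, 1979, 11--32.

[TH] X. Tang, Z. Huang: Cograde conditions and cotorsion pairs. arXiv:1907.05602.
\par}

\end{document}
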